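# Invariable generation does not pass to finite index subgroups of finitely presented groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A subset $\Sigma$ of a group $G$ *invariably generates* $G$ if no proper subgroup contains a conjugate of every element of $\Sigma$. The group is *IG* if it has such a subset, and *FIG* if it has a finite one.

**Previous results.** Wiegold and Kantor–Lubotzky–Shalev [KLS] asked whether these properties pass to subgroups of finite index. Goffer–Lazarovich [GL] and, independently, Minasyan [M] constructed a FIG group with a non-IG subgroup of index 2. Minasyan's group is torsion-free and invariably generated by two elements, and he observed that every finitely generated group embeds in a FIG group with a non-IG subgroup of finite index. Both papers also construct finitely generated IG groups that are not FIG. Cox [C2] and Cox–Thillaisundaram [CT] then asked in which classes of groups these phenomena can occur.

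The basic examples in [GL, M] are direct limits of non-elementary hyperbolic groups along epimorphisms. A finitely presented group that maps onto such a limit maps onto one of its terms, so it is not IG [Ge]. These examples are therefore not even quotients of finitely presented IG groups. They also contain non-abelian free subgroups.

**New results.**

**Theorem A.** *There is a finitely presented FIG group with a subgroup of index 2 that is not IG. Every finitely presented group embeds in such a group.*

So neither IG nor FIG is a commensurability invariant of finitely presented groups. Two shorter, independent constructions give the following.

**Theorem B.** *There is an amenable FIG group with a subgroup of index 2 that is not IG.*

In particular, a finitely generated amenable group need not be IG. This answers [CT, Question 1], which is still listed as open in [NPT].

**Theorem C.** *There is a 3-generated residually finite solvable group of derived length 3 that is IG but not FIG.*

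This answers [KLS, Problem 3] in the negative. The derived length is optimal, since finitely generated metabelian groups are FIG [KLS]. In contrast, finitely generated solvable profinite groups are topologically FIG [DL].

**Plan for Theorem A.** In §3 we build a finitely generated group $\bar G$ from operators on a space $\mathbb V^+\oplus\mathbb V^-$. Every element of an index 2 subgroup $\bar H$ fixes a translate of the germ of $\mathbb V^+$, so $\bar H$ is not IG. In §4 we define $G$ by finitely many relations that hold in $\bar G$. In §5 we show that these relations force $G$ to be FIG.

## 2. Preliminaries

We write ${}^gx=gxg^{-1}$ and $\mathbb N=\{0,1,\dots\}$. We use the following known facts.

* **Invariable generation [KLS, §2].** A set invariably generates $G$ if and only if, in every transitive action on at least two points, one of its elements has no fixed point. IG and FIG pass to quotients and extensions. If $A\lhd G$ is abelian and finitely normally generated, and $G/A$ is FIG, then $G$ is FIG.

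* **Supplements.** If $M\lhd G$, $KM=G$, and $K$ contains a conjugate of $x$, then $K$ contains an $M$-conjugate of $x$.

* **Thompson's group $F$.** It is finitely presented [CFP] and FIG [GGJ]. It acts on the set $S$ of dyadic rationals in $(0,1)$, transitively on increasing pairs. The stabilizer $F_*\cong F\times F$ of $s_0=1/2$ is finitely generated. Fix $p\in F\setminus F_*$. Then $\langle p\rangle s_0$ is infinite, and $F\setminus F_*=F_*pF_*\cup F_*p^{-1}F_*$.

* **Steinberg groups.** For a unital ring $R$ and a finite set $I$ with $|I|\ge3$, the group $\mathrm{St}_I(R)$ has generators $x_{kl}(r)$, for $k\ne l\in I$ and $r\in R$. They are additive in $r$ and satisfy
$$[x_{kj}(r),x_{jl}(r')]=x_{kl}(rr')\quad(k\neq l),\qquad [x_{kl}(r),x_{k'l'}(r')]=1\quad(l\ne k',\ k\ne l').$$
If $\Xi$ generates $R$, the $x_{kl}(\xi)$ with $\xi\in\Xi\cup\{1\}$ generate $\mathrm{St}_I(R)$. By Krstić–McCool [KM], *$\mathrm{St}_I(R)$ is finitely presented if $R$ is a finitely presented ring and $|I|\ge4$.*

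The next lemma is a variant of Cox's theorem [C1] that $A\wr\mathbb Z$ is FIG for every finitely generated group $A$.

**Lemma 1.** *Let $\Pi$ be generated by a FIG subgroup $T$, a homomorphic image of $F$ commuting with $T$, and a finitely generated subgroup $A_0$. Suppose that $A=\langle{}^\tau A_0:\tau\in T\rangle$ is normalized by $F_*$ and commutes with ${}^pA$. Then $\Pi$ is FIG.*

*Proof.* The groups $A_{gs_0}={}^gA$, for $g\in F$, are well defined and commute pairwise. So $\Pi$ is a quotient of $B\rtimes(T\times F)$, where $B=\bigoplus_{s\in S}A_s$. We show that this semidirect product is FIG.

Take a finite invariable generating set of $T\times F$. Add $p$, and add $\ell$ and $\ell p$ for each $\ell$ in a finite generating set of $A_0$. Let $K$ contain a conjugate of each of these elements. Then $K$ maps onto $T\times F$, so the conjugators can be taken in $B$. After conjugating $K$, we may assume $p\in K$. Let $K_s$ be the projection of $K\cap B$ to $A_s$.

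For $\tau\in T$ choose $b\in B$ with $b\tau\in K$. For large $n$, the coordinate of $b$ at $s=p^ns_0$ is trivial, so $\tau$ normalizes $K_s$ and $K\cap A_s$. Conjugating by $p^{-n}$ shows that $T$ normalizes $K_{s_0}$ and $K\cap A$.

For each generator $\ell$ there is $b\in B$ with $b\ell pb^{-1}p^{-1}\in K\cap B$. Let $\beta_n\in A$ be the coordinate of $b$ at $p^ns_0$, conjugated by $p^{-n}$. Reading off coordinates shows that $K_{s_0}$ contains $\beta_0\ell\beta_{-1}^{-1}$, and $\beta_n\beta_{n-1}^{-1}$ for $n\ne0$. Almost all $\beta_n$ are trivial, so $\ell\in K_{s_0}$. Hence $K_{s_0}=A$, and $K\cap A$ is normal in $A$.

Now $K\cap A$ contains an $A$-conjugate of each $\ell$ and is $T$-invariant, so it equals $A$. It follows that $B\le K$, and $K$ is the whole group. ∎

### The group $\Gamma$

Let $\varphi=(1+\sqrt5)/2$ and $\mathcal O=\mathbb Z[\varphi]\subset\mathbb R$. Let $\Gamma$ be generated by the following permutations of $\mathbb Z[1/9]\times\mathcal O$:
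$$a(y,\rho)=(y+1,\rho),\qquad t(y,\rho)=(9y,\rho/\varphi),\qquad \theta_b(y,\rho)=(y,\rho+b)\quad(b\in\mathcal O).$$
It acts on each factor. It is an ascending HNN extension of $\mathbb Z^3$, hence finitely presented, metabelian and FIG.

A *ball* is a set $y+9^k\mathbb Z\subset\mathbb Z[1/9]$ with $k\in\mathbb Z$. The balls form the $\Gamma$-orbit of $\mathbb Z$. Any two balls are nested or disjoint, and lie in a common ball. Put
$$Q^+=\{a^it^k:i\in\mathbb Z,\ k\ge0\},\qquad \Gamma^+=\{q\theta_{-b}:q\in Q^+,\ b\in\mathbb N+\mathbb N\varphi\}.$$
Then $Q^+$ consists of the elements of $\langle a,t\rangle$ that map $\mathbb Z$ into itself, and $\Gamma^+$ is the monoid generated by $a^{\pm1},t,\theta_{-1},\theta_{-\varphi}$. The relations $ta=a^9t$ and $\theta_bt=t\theta_{\varphi b}$ give, for every $\gamma\in\Gamma$,
$$\theta_{-n(1+\varphi)}\,t^k\,\gamma\in\Gamma^+\quad\text{for all large $k$ and then all large $n$.}\tag{1}$$

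In a group on which $\Gamma$ acts, call a subgroup $A$ *stable* if ${}^\gamma A\le A$ for all $\gamma\in\Gamma^+$. By (1), $A^\infty=\bigcup_{\gamma\in\Gamma}{}^\gamma A$ is then a directed union. Moreover, finitely many elements of groups of this form can be conjugated simultaneously into the respective stable subgroups by an element of $\Gamma^+$. In particular, if $A$ and $B$ are stable and $A$ normalizes (or centralizes) $B$, then $A^\infty$ normalizes (or centralizes) $B^\infty$.

## 3. The groups $\bar H<\bar G$

In §§3–5, all vector spaces and algebras are over $\mathbb F_2$.

### 3.1. A vector space with heights

In this subsection, intervals are taken in $\mathcal O$. Choose four permutations of $\mathcal O$ supported in $(-\infty,0]$:

* $t_0$, agreeing with $t$ on $(-\infty,0]$;
* $v_b$ for $b=1,\varphi$, agreeing with $\theta_{-b}$ on $(-\infty,-1]$;
* an involution $w$ exchanging $(-\infty,-1]$ and $(-1,0]$.

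Let $P$ be generated by these and their conjugates by $\theta_{-1}$ and $\theta_{-\varphi}$. Those conjugates are supported in $(-\infty,-1]$, so $\theta_{-b}$ conjugates them as $v_b$ does. Also $t$ acts on $P$ as $t_0$ does, and $a$ acts trivially. Thus $P$ is stable and is normalized by $a$ and $t$.

Let $\mathcal Z$ be the countable set of functions $S\to\mathcal O$ that are constant outside a finite set. The *height* of such a function is its maximum. We let $\Gamma$ act on all values, $P$ act on the value at $s_0$ only, and a copy $F'$ of $F$ permute the arguments. The group $Y=\langle P,F'\rangle$ is stable. It preserves the set of functions of height at most $0$.

Let $W$ be a vector space of countably infinite dimension, and put
$$V=\mathbb F_2[\mathcal Z\times S]\otimes W\otimes W .$$
The groups $\Gamma$ and $Y$ act on $V$ through $\mathcal Z$. A second copy $F''$ of $F$ acts through the factor $S$. We write $p',p''$ for the copies of $p$, and $\pi$ for the flip of the two factors $W$.

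Let $e_h$ be the coordinate projection of $V$ onto heights at most $h$. Put $e=e_0$ and $\mathcal E=e\,\mathrm{End}(V)\,e$. Let $f$ be the coordinate projection onto $S$-coordinate $s_0$. The involution $d={}^{\theta_1}w$ satisfies $ede=0$.

Let $I=\{1,2,3,4\}\times\{+,-\}$, and let $k\mapsto\bar k$ change the sign. The signs give a decomposition $V^I=V^+\oplus V^-$. In this section $x_{kl}(r)$ denotes the elementary matrix $1+rE_{kl}$.

**Lemma 2.** *There is a fixed finite sequence of index pairs $(k_i,l_i)$ with the following property. For every subspace $U\le(eV)^I$ there are $r_i\in e_2\mathrm{End}(V)e_2$ such that $\prod_ix_{k_il_i}(r_i)$ maps $V^+$ onto $U\oplus(1-e)V^+$.*

*Proof.* Put $V_1=(e_1V)^I$ and $V_2=(e_2-e_1)V^+$. Both $e_1V^+$ and $U\oplus(e_1-e)V^+$ have infinite dimension and codimension in $V_1$. So some $g\in\mathrm{GL}(V_1)$ maps the first onto the second. Identify $V_2$ with $V_1$. The operator $g\oplus g^{-1}$ on $V_1\oplus V_2$, extended by the identity on the other coordinates, has the required effect.

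By Whitehead's identity it is a product of six operators $1+B$. In each of them $B=B\epsilon$ and $\epsilon B=0$, with $\epsilon=e_1$ or $\epsilon=e_2-e_1$. Finally $1+B=\prod_{k,l}(1+B_{kl}E_{kl})$, and $1+B_{kk}E_{kk}=[x_{k\bar k}(B_{kk}),x_{\bar kk}(\epsilon)]$. ∎

### 3.2. A ring defined by recursion

Let $X=\mathbb Z[1/9]\times\mathbb Z$. Let $\Gamma$ act on $X$ by $a(y,n)=(y+1,n)$ and $t(y,n)=(9y,n+1)$, with the $\theta_b$ acting trivially. Define
$$\omega(y,n)=n+\min\{k\ge0:9^ky\in\mathbb Z\}.$$
Then $\omega(ax)=\omega(x)$ and $\omega(tx)-\omega(x)\in\{0,1\}$. Hence
$$\omega(q^{-1}x)\le\omega(x)\qquad(q\in Q^+).\tag{2}$$

The group $\Gamma$ acts on the ring of functions $X\to\mathrm{End}(V)$ by $\gamma(r)(x)=\gamma\, r(\gamma^{-1}x)\,\gamma^{-1}$. For $U\subset\mathbb Z[1/9]$, let $1_U$ be the indicator function of $U\times\mathbb Z$. Put $z=1_{\mathbb Z}e$.

Matrices of functions act on $\mathbb V=\bigoplus_{x\in X}V^I=\mathbb V^+\oplus\mathbb V^-$. So does $\Gamma$, through its actions on $X$ and $V$.

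We now encode countably many functions in a single one, in the spirit of the Higman–Neumann–Neumann embedding theorem. Write $W=\bigoplus_{q\in Q^+,\,n\in\mathbb N}W_{q,n}$, with each summand identified with $W$. These identifications give injective operators on $W$:
$$\iota:W\to W_{1,0},\qquad s:W_{q,n}\to W_{q,n+1},\qquad s_g:W_{q,n}\to W_{gq,n}\quad(g=a^{\pm1},t).$$
Let $\iota^*,s^*,s_g^*$ be their left inverses that vanish on the remaining summands. For $T\in\mathrm{End}(W)$ put $T^\flat=e(1\otimes T\otimes1)$. Let $\mathcal C_1$ consist of the $\flat$-images of these ten operators.

Fix an isomorphism $\beta:eV\to W$. Let $\mathcal C\subset\mathcal E$ be the finite set consisting of:

* the elements of $\mathcal C_1$;
* the operators $ege$, where $g$ is $t^{\pm1}$, $\theta_{\pm1}$, $\theta_{\pm\varphi}$, $\pi$, or a member of fixed finite symmetric generating sets of $Y$ and $F''$;
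* operators $u=fu$ and $u^*=u^*f$ with $u^*u=e$ and $uu^*=fe$;
* an injection $\eta:eV\to eV$ of the form $v\mapsto v_0\otimes\beta v\otimes w_0$, and a left inverse $\eta^*$.

An *expression* is a noncommutative polynomial, with unit $e$, in the elements of $\mathcal C$ and one variable $\lambda$. It can be evaluated at any function $\lambda:X\to\mathcal E$.

Call $\gamma\in\Gamma$ *contracting* if it maps both $\mathbb Z$ and $(-\infty,0]$ into themselves. Consider the following countable family of rules. Each produces a function $X\to\mathcal E$ from $\lambda$.

**(a)** Take the function $1_{9\mathbb Z}e$.

**(b)** For $1\le j\le8$ and $r$ equal to $z$ times an expression, take
$$r^{[j]}=\sum_{k\ge1}t^{-k}a^jt(r).$$
The summands are supported over the disjoint balls $9^{-k}(j+9\mathbb Z)$.

**(c)** For contracting $\gamma$ and an $I\times I$ matrix $A$ whose entries are $z$ times expressions, put
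$$\mathbb U(A,\gamma)=\sum_{k\ge0}(A\gamma)^kA\,(z-\gamma(z))\,\mathbb V^+\ \le\ z\mathbb V .$$
This subspace is the direct sum of its components at the points of $X$. At each $x\in\mathbb Z\times\mathbb Z$, apply Lemma 2 to the component, making a fixed choice for each subspace of $(eV)^I$. This gives functions $r_i^{A,\gamma}$, which we extend by zero. For each $i$, take $t\theta_{-2}(r_i^{A,\gamma})$.

Enumerate the rules as $\Phi_0,\Phi_1,\dots$. Then *$\Phi_n(\lambda)(x)$ depends only on the values of $\lambda$ at points $x'$ with $\omega(x')<\omega(x)$.* For (b), this holds because $t^{-k}a^jt$ raises $\omega$ by $1$ on $\mathbb Z\times\mathbb Z$. For (c), the component of $\mathbb U(A,\gamma)$ at $x$ depends only on $A$ at the points $\gamma^{-i}x$ with $i\ge0$. Inequality (2) applies to these points, and $t$ raises $\omega$ by $1$ on $\mathbb Z\times\mathbb Z$.

By (2) and induction on $\omega$, we can therefore define $\lambda$ and $\lambda_0,\lambda_1,\dots$ by
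$$\lambda_n(x)=\begin{cases}0,&\omega(x)<0,\\ \Phi_n(\lambda)(x),&\omega(x)\ge0,\end{cases}\qquad\quad \lambda(x)=\Big(\bigoplus_{q,n}\beta\lambda_n(q^{-1}x)\beta^{-1}\Big)^\flat .$$
These functions satisfy
$$\begin{gathered}(\beta\lambda_n\beta^{-1})^\flat=(\iota^*s^{*n})^\flat\,\lambda\,(s^n\iota)^\flat,\qquad \lambda_n=\eta^*(\beta\lambda_n\beta^{-1})^\flat\eta,\\ g(\lambda)=(s_g^*)^\flat\,\lambda\, s_g^\flat\qquad(g=a^{\pm1},t).\end{gathered}\tag{3}$$

Let $\mathcal F$ be the ring of *germs* of functions $X\to\mathrm{End}(V)$: two functions are identified if they agree wherever $\omega$ is sufficiently large. The action of $\Gamma$ descends to $\mathcal F$. Let $\Lambda\subset\mathcal F$ consist of the germs of expressions in our $\lambda$, and let $R=z\Lambda$. These are finitely generated rings, with units $e$ and $z$ respectively.

By (3), $\Lambda$ contains the germ of every $\Phi_n(\lambda)$. Both rings are invariant under conjugation by $Y$ and $F''$, by the choice of $\mathcal C$. Both are mapped into themselves by $\Gamma^+$. For $a^{\pm1}$ and $t$ this follows from (3), rule (a), and $et^{\pm1}e\in\mathcal C$. For $b=1,\varphi$ it follows from $\theta_{-b}(r)=(e\theta_{-b}e)\,r\,(e\theta_be)$.

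### 3.3. The groups

We work in $\mathrm{GL}_I(\mathcal F)\rtimes\Gamma$, regarding $Y$ and $F''$ as groups of scalar matrices. Let $\sigma$ be the permutation matrix of $k\mapsto\bar k$. Define
$$M_0=\langle x_{kl}(r):r\in R\rangle,\qquad C_0=\langle x_{kl}(r):r\in R,\ k,l\text{ of the same sign}\rangle .$$
These groups are finitely generated and stable. Put $M=M_0^\infty$ and $C=C_0^\infty$.

For $1\le j\le8$, let $c_j$ be the indicator function of $\bigcup_{k\ge1}9^{-k}(j+9\mathbb Z)$. These eight sets partition $\mathbb Z[1/9]\setminus\mathbb Z$. We have $a(c_j)=c_j$ and $t(c_j)=c_j+1_{j+9\mathbb Z}$.

Let $L$ be generated by the elements
$$x_{kl}(c_ifrf),\qquad x_{km}(c_ifr),\qquad x_{kl}(c_{i+4}frf),\qquad x_{mk}(c_{i+4}rf).$$
Here $r\in\Lambda$, $m=(i,\pm)$ ranges over $I$, and $k,l,m$ are distinct indices of the same sign. We record three properties of $L$.

* It is finitely generated. Indeed, $f\Lambda f=u\Lambda u^*$ is a finitely generated ring, $f\Lambda=(f\Lambda f)u$, and $\Lambda f=u^*(f\Lambda f)$.
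* It commutes with $M_0$ and is normalized by $\sigma$, $Y$ and $F''_*$. Also ${}^\gamma L\le LM_0$ for $\gamma\in\Gamma^+$.
* It commutes with ${}^{p''}L$. Indeed, $f$ and ${}^{p''}f$ are orthogonal, so generators $1+B$ and $1+B'$ of the two groups satisfy $BB'=B'B=0$.

The group $N_0^+=\langle M_0,L,Y,F''\rangle$ is stable. Put
$$\bar H=(N_0^+)^\infty\rtimes\Gamma,\qquad \bar G=\langle\bar H,\sigma\rangle .$$
The involution $\sigma$ normalizes $\bar H$. It does not lie in $\bar H$, because each matrix in $(N_0^+)^\infty$ preserves signs over the complement of some ball. Thus $[\bar G:\bar H]=2$.

**Proposition 3.** *The group $\bar H$ is not IG.*

*Proof.* The group $\bar H$ acts on germs of $X$-graded subspaces of $\mathbb V$. Let $\Omega$ be the orbit of the germ of $\mathbb V^+$. Since $M_0$ moves this germ, $|\Omega|>1$. We show that every $h=n\gamma\in\bar H$ has a fixed point in $\Omega$.

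Suppose $\gamma$ acts on $\mathcal O$ by $\rho\mapsto\varphi^{-\nu}\rho+b$. After inverting $h$ if necessary, either $\nu>0$, or $\nu=0$ and $b\le0$. For large $k$, the conjugate of $\gamma$ by $\theta_{-c}t^k$ maps $\mathbb Z$ into itself. It acts on $\mathcal O$ by
$$\rho\mapsto\varphi^{-\nu}\rho+\varphi^{-k}b-c(1-\varphi^{-\nu}).$$
So, after conjugating by an element as in (1), we may assume that $\gamma$ is contracting and $n\in N_0^+$.

Represent $n$ by a product of the operators on $\mathbb V$ that define the generators of $N_0^+$. This operator preserves $z\mathbb V$ and $\mathbb O=(1-z)\mathbb V^+$. On $z\mathbb V$ it acts by a matrix $A$ as in rule (c). Therefore
$$h\mathbb O=\mathbb O\oplus A(z-\gamma(z))\mathbb V^+ .$$
The increasing union $\bigcup_{k\ge0}h^k\mathbb O=\mathbb O\oplus\mathbb U(A,\gamma)$ is mapped onto itself by $h$.

This union is the image of $\mathbb V^+$ under $\prod_ix_{k_il_i}(r_i^{A,\gamma})$. The germ of that product lies in $M$, since $t\theta_{-2}(r_i^{A,\gamma})\in R$. Hence $h$ fixes a point of $\Omega$. ∎

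## 4. The finitely presented group

### 4.1. The presentation

The ring $R$ is generated by $\Xi=\Xi_0\cup\Xi_1\cup\Xi_2$, where
$$\Xi_0=z\,\mathcal C,\qquad \Xi_1=z(\mathcal C_1\cup\{\lambda\}),\qquad \Xi_2=\pi\Xi_1\pi .$$
Let $\mathcal P$ be the free unital $\mathbb F_2$-algebra on $\Xi$. It maps onto $R$, with $1\mapsto z$. We abbreviate $zu,zu^*$ to $u,u^*$.

Let $\hat I=I\sqcup I'$, where $I'=\{k':k\in I\}$ and $k'$ has the sign of $k$. Since $d^2=1$ and $ede=0$, there is a homomorphism $\mathrm{St}_{\hat I}(\mathcal P)\to\mathrm{GL}_I(\mathcal F)$ given by
$$\begin{aligned}x_{kl}(r)&\mapsto1+rE_{kl},& x_{k'l}(r)&\mapsto1+drE_{kl},\\ x_{kl'}(r)&\mapsto1+rdE_{kl},& x_{k'l'}(r)&\mapsto1+drdE_{kl}.\end{aligned}$$
The elements $dr$, $rd$, $drd$ lie in $\theta_1(R)$, because $\theta_{-1}(d)=w\in Y$. Thus all these images lie in $M$, and those with indices of the same sign lie in $C$. For the pairs $(k',k)$ and $(k,k')$, use a Steinberg commutator relation.

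Take as generators of $G$ the element $\sigma$ and finite generating sets of $\Gamma$, $F'$, $F''$, $P$, $L$ and $\mathrm{St}_{\hat I}(\mathcal P)$. **For the rest of §§4–5, the symbols $P,Y,L,M_0,C_0,M,C,d$ refer to the corresponding subgroups and elements of $G$.** In particular, $M_0$ is the image of $\mathrm{St}_I(\mathcal P)$. Put $N_0=\langle M_0,L,Y,F'',\sigma\rangle$.

Impose the following conditions. Here $\xi$ ranges over $\Xi\cup\{1\}$, and $\gamma$ over the five generators of $\Gamma^+$.

**(R1)** The defining relations of $\Gamma$, $F'$, $F''$ and $\mathrm{St}_{\hat I}(\mathcal P)$ hold, and $\sigma^2=1$. The groups $\langle\Gamma,Y\rangle$, $F''$ and $\langle\sigma\rangle$ commute pairwise, and $\Gamma$ commutes with $F'$. The group $P$ is stable, is normalized by $a$, $t$ and $F'_*$, and commutes with ${}^{p'}P$.

**(R2)** The group $L$ is normalized by $\sigma$, $Y$ and $F''_*$. It commutes with $M_0$ and ${}^{p''}L$, and ${}^\gamma L\le LM_0$.

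**(R3)** For $k\ne l\in I$, we have ${}^\sigma x_{kl}(\xi)=x_{\bar k\bar l}(\xi)$ and ${}^\gamma x_{kl}(\xi)=x_{kl}(\gamma(\xi))$. Here $\gamma(\xi)\in\mathcal P$ is a fixed lift of the corresponding element of $R$.

**(R4)** For $k\ne l\in\hat I$, the element $x_{kl}(\xi)$ lies in $M$. It lies in $C$ if $k,l$ have the same sign.

**(R5)** Each generator of $N_0$ normalizes $M_0$ and acts on it as conjugation by some element of $M$. The group $M_0$ commutes with ${}^dM_0$. The nine groups ${}^{a^it}M_0$, for $0\le i\le8$, commute pairwise.

**(R6)** The following ring identities hold, where $r=0$ means $x_{kl}(r)=1$ and $\langle\Xi_\nu\rangle$ denotes the unital subring generated by $\Xi_\nu$.

* We have $u^*u=1$, and $\Xi_1$ commutes with $\Xi_2$.
* For $g=a^{\pm1},t$ and $\nu=1,2$, we have $g(\Xi_\nu\cup\{1\})\subset\langle\Xi_\nu\rangle$.
* For $g=a^{\pm1},t$ and $c\in\Xi_0$, some $c'\in\langle\Xi_0\rangle$ satisfies $g(c')=g(1)c=c\,g(1)$.

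**(R7)** Let $\ell_0$ be $x_{kl}(u\xi)$ or $x_{kl}(u^*)$, with $k\ne l\in I$ of the same sign. Then there are $\ell\in L$ and $1\le j\le8$ with ${}^t\ell=\ell\cdot{}^{a^jt}\ell_0$.

All these conditions hold in $\bar G$. Conditions (R1)–(R4) follow from the construction and the remarks above. We check the others.

* **(R5).** An element of $Y\cup F''\cup\{\sigma\}$ acts on $M_0$ as a matrix $g\in\mathrm{GL}_I(R)$. The matrix $g\oplus g^{-1}\in\mathrm{GL}_{\hat I}(R)$ is a product of elementary matrices, by Whitehead's identity. The commutation statements follow from $ede=0$ and from disjointness of supports.
* **(R6).** The sets $\Xi_1$ and $\Xi_2$ act on different tensor factors. By (3) and rule (a), $\langle\Xi_1\rangle$ contains $1_{9\mathbb Z}e$ and is invariant under $a^{\pm1}$ and $t$. The same holds for its flip. For the last identity, take $c'=g^{-1}cg$, with $g$ acting on $V$.
* **(R7).** If $\ell_0=x_{kl}(r)$, take $\ell=x_{kl}(r^{[j]})$. Here $j=i$ if $r=u\xi$ and $l=(i,\pm)$, while $j=i+4$ if $r=u^*$ and $k=(i,\pm)$. Rule (b) ensures that $\ell\in L$.

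All the subgroups being conjugated or required to commute are finitely generated. Membership in $M$ or $C$ is witnessed by a single equation. So each condition follows from finitely many equations that hold in $\bar G$. We take these equations as the defining relations of $G$.

Thus **$G$ is finitely presented and maps onto $\bar G$. The preimage $H$ of $\bar H$ has index 2 and is not IG.** It remains to prove that $G$ is FIG.

### 4.2. Consequences of the relations

By the Steinberg relations, the set of $r\in\mathcal P$ with $x_{kl}(r)=1$ in $G$ is an ideal independent of $k,l$. Let $\mathcal R$ be the quotient ring. From now on, coefficients lie in $\mathcal R$.

The formulas in (R3) extend to sums and products of coefficients. So $\Gamma^+$ acts on $\mathcal R$ by ring endomorphisms, not necessarily unital, and ${}^\gamma x_{kl}(r)=x_{kl}(\gamma(r))$ for $k,l\in I$. Condition (R4) likewise extends to all coefficients.

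The groups $M_0$, $C_0$ and $N_0$ are stable. With $N=N_0^\infty$, we have $G=N\Gamma$ and $M\lhd G$. By (R5) and (1), ${}^nx$ is $M$-conjugate to $x$ for all $n\in N$ and $x\in M$. Hence *$N$ normalizes every normal subgroup of $M$.*

**Lemma 4.** *The group $G/M$ is FIG.*

*Proof.* Work in $G/M$. By (R1), Lemma 1 applies to $\Gamma$, $F'$ and $P$, with $A=P^\infty$. So $\langle\Gamma,Y\rangle$ is FIG, and hence so is $T=\langle\Gamma,Y,\sigma\rangle$.

By (R2), the image of $L$ is stable. The group $L^\infty$ is normalized by $T$ and $F''_*$, and it commutes with ${}^{p''}L^\infty$. Apply Lemma 1 again, to $T$, $F''$ and $L$. ∎

**Lemma 5.** *For $q\in Q^+$, the idempotent $q(1)$ is central in $\mathcal R$. If $q'\in Q^+$ and $q\mathbb Z\cap q'\mathbb Z=\emptyset$, then $q(1)q'(1)=0$.*

*Proof.* By (R6), $q(1)$ lies in both $\langle\Xi_1\rangle$ and $\langle\Xi_2\rangle$. These subrings commute with each other, so $q(1)$ commutes with both.

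The last condition in (R6) extends to all $c\in\langle\Xi_0\rangle$. By induction on word length, it then extends to all $g\in Q^+$. So $q(1)$ also commutes with $\Xi_0$.

If the two balls are disjoint, write $q=q_0a^itq_1$ and $q'=q_0a^{i'}tq_1'$, with $q_0,q_1,q_1'\in Q^+$ and distinct $i,i'\in\{0,\dots,8\}$. By (R5) and the Steinberg relations, $a^it(\mathcal R)\cdot a^{i'}t(\mathcal R)=0$. The claim follows. ∎

For a ball $U$, let $M_U$ be the normal closure in $M$ of all the groups ${}^\gamma M_0$ with $\gamma\mathbb Z=U$. Then ${}^\gamma M_U=M_{\gamma U}$ and $M=\bigcup_UM_U$.

Also $M_U\le M_{U'}$ when $U\subset U'$. To see this, assume $U'=\mathbb Z$. If $\gamma\mathbb Z=U$, then $\gamma=\theta_bq$ with $q\in Q^+$, so ${}^\gamma M_0\le{}^{\theta_b}M_0\le M_{\mathbb Z}$.

**Lemma 6.** *If $U$ and $U'$ are disjoint balls, then $M_U$ and $M_{U'}$ commute.*

*Proof.* For a central idempotent $\epsilon$, put $M_0(\epsilon)=\langle x_{kl}(\epsilon\mathcal R):k\ne l\in I\rangle$. Orthogonal central idempotents $\epsilon,\epsilon'$ give commuting subgroups. This is immediate from the Steinberg relations, except for the pair $x_{kl}(\epsilon r)$, $x_{lk}(\epsilon'r')$. For that pair, write the first element as $[x_{kj}(\epsilon r),x_{jl}(\epsilon)]$. In particular, $M_0(\epsilon)$ is normal in $M_0=M_0(\epsilon)M_0(1-\epsilon)$.

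It suffices to show that ${}^{m\gamma}M_0$ commutes with ${}^{\gamma'}M_0$ whenever $m\in M$ and $\gamma\mathbb Z\cap\gamma'\mathbb Z=\emptyset$. By (1), we may assume that $m\in M_0$ and that $\gamma=q\theta_{-b}$ and $\gamma'=q'\theta_{-b'}$ lie in $\Gamma^+$. The two groups then lie in $M_0(q(1))$ and $M_0(q'(1))$. Apply Lemma 5. ∎

## 5. The group $G$ is FIG

Write $\mathbf1=(1,+)$ and $\mathbf2=(2,+)$, and put
$$\upsilon(r)=x_{\mathbf1\bar{\mathbf1}}(r)\,x_{\bar{\mathbf1}\mathbf1}(r)\,x_{\mathbf1\bar{\mathbf1}}(r).$$
Take lifts of a finite invariable generating set of $G/M$, together with the two elements
$$x_{\mathbf{12}}(1)\qquad\text{and}\qquad\sigma\upsilon(1).$$
Let $K\le G$ contain a conjugate of each of these. Then $KM=G$, so the conjugators can be taken in $M$. We must show that $M\le K$. Put $K_U=K\cap M_U$.

### Step 1. A $\Gamma$-invariant subgroup

The finitely generated group $D=\langle Y,\sigma,\theta_1,\theta_\varphi\rangle$ contains $d$ and is normalized by $\Gamma$. It normalizes every $M_U$.

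Let $g$ range over the generators of $D$ and the finitely many elements $\ell$ in (R7). For each $g$ choose $m_g\in M$ with $gm_g\in K$. Choose a ball $U_0$ such that $M_{U_0}$ contains all the $m_g$. Call a ball *far* if it is disjoint from $U_0$. By Lemma 6,
$$D\text{ and the elements }\ell\text{ normalize }K_U\text{ whenever }U\text{ is far.}\tag{4}$$

*Claim: if $\gamma\in\Gamma$ and both $U$ and $\gamma U$ are far, then ${}^\gamma K_U=K_{\gamma U}$.*

Let $x\in K_U$, and choose $m\in M$ with $m\gamma\in K$. Choose $\delta\in\Gamma$ such that ${}^\delta M_0$ contains $m$ and ${}^\gamma x$. Put $d_1={}^\delta d\in D$. By (R5), $m$ commutes with ${}^{d_1\gamma}x$.

By (4), the conjugate of $x$ by $\gamma^{-1}d_1\gamma\in D$ lies in $K$. Conjugating it by $m\gamma$ gives ${}^{d_1\gamma}x\in K_{\gamma U}$. Applying (4) again gives ${}^\gamma x\in K_{\gamma U}$. The claim follows by symmetry.

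For any ball $U$, define $K_U^*={}^{\gamma^{-1}}K_{\gamma U}$, where $\gamma$ is chosen so that $\gamma U$ is far. By the claim, this does not depend on $\gamma$. For $U\subset U'$ we have $K_U^*=K_{U'}^*\cap M_U$. Hence
$$K^*=\bigcup_UK_U^*$$
is a subgroup of $M$, normalized by $\Gamma$ and $\sigma$, with $K^*\cap M_U=K_U^*$.

**It suffices to prove that $K^*=M$.** In that case $K$ contains $M_U$ for far $U$. Since $KM=G$, it then contains every $M_U$.

### Step 2. The group $C$ normalizes $K^*$

Take $\ell_0,\ell,j$ as in (R7), and put $y={}^{a^jt}\ell_0$. Then
$${}^{t^k}\ell=\ell\cdot y\cdot{}^ty\cdots{}^{t^{k-1}}y .$$
The factors after $y$ lie in $M_{9\mathbb Z}$, and $\ell$ centralizes $M_0$. So ${}^{t^k}\ell$ acts on ${}^{a^jt}M_0$ as $y$ does. With $g=t^{-k}a^jt$, this says that $g^{-1}\ell g$ acts on $M_0$ as $\ell_0$ does.

For large $k$, the ball $g\mathbb Z$ is far, so $g^{-1}\ell g$ normalizes $K^*_{\mathbb Z}$ by (4). Therefore $\ell_0$ normalizes $K^*\cap M_0$.

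Since $u^*u=1$, the elements $\ell_0$ generate $C_0$. So $C_0$ normalizes the stable group $K^*\cap M_0$, and hence $C$ normalizes $K^*$.

### Step 3. Extracting elementary elements

This step is the usual stable-range commutator argument; compare Bass [B].

For $k\ne l\in\hat I$, consider the set $\{r\in\mathcal R:x_{kl}(r)\in K^*\}$. By (R4) and Step 2, $K^*$ is normalized by all $x_{ij}(r')$ with $i,j\in\hat I$ of the same sign. Taking commutators shows that this set is a two-sided ideal depending only on the signs of $k$ and $l$. Using $\sigma$, we are left with two ideals: $J_1$ for equal signs and $J_2$ for opposite signs. The Steinberg relations give $J_2^2\subset J_1$.

Let $x\in M_0$. Choose a lift of $x$ to $\mathrm{St}_I(\mathcal R)$, and let $A\in\mathrm{GL}_I(\mathcal R)$ be its matrix. For $i\in I'$ and a row $v\in\mathcal R^I$, put $\rho_i(v)=\prod_{l\in I}x_{il}(v_l)$. The Steinberg relations give
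$$x^{-1}\rho_i(v)x=\rho_i(vA),\qquad[\rho_i(v),x_{lj}(1)]=x_{ij}(v_l)\quad(j\in I'\setminus\{i\}).\tag{5}$$
Choosing $j$ with the sign of $l$, we obtain
$$\rho_i(v)\in K^*\ \Longrightarrow\ v_l\in\begin{cases}J_1&\text{if $i,l$ have the same sign,}\\J_2&\text{otherwise.}\end{cases}\tag{6}$$

Suppose now that $x\in K^*$. Given $k\in I$, choose $i\in I'$ with the sign of $k$. Then $x^{-1}x_{ik}(1)\,x\,x_{ik}(1)^{-1}\in K^*$. By (5), this element is $\rho_i$ of the $k$-th row of $A-1$. Therefore
$$x\in K^*\cap M_0\ \Longrightarrow\ A\equiv1\pmod{J_1+J_2}.\tag{7}$$

### Step 4. The ideal $J_1$ is $\mathcal R$

The group $K_{\mathbb Z}$ contains an $M$-conjugate of $x_{\mathbf{12}}(1)$. It is normalized by an $M$-conjugate of $\sigma\upsilon(1)$, because such a conjugate lies in $K\cap N$.

The same is true of $K_{\mathbb Z}^*$, since it is $M$-conjugate to $K_{\mathbb Z}$. Indeed, if $\gamma\mathbb Z$ is far and $\gamma m\in K$ with $m\in M$, then $K_{\mathbb Z}^*={}^mK_{\mathbb Z}$.

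Choose $\delta=q\theta_{-b}\in\Gamma^+$ that conjugates both of the resulting conjugators into $M_0$. Put $U=q\mathbb Z$ and $\epsilon=\delta(1)$. Then $\epsilon$ is an idempotent with $q(1)\epsilon=\epsilon$, and:

1. $K_U^*$ contains an $M_0$-conjugate of $x_{\mathbf{12}}(\epsilon)$;
2. $K_U^*$ is normalized by an $M_0$-conjugate of $\sigma\upsilon(\epsilon)$.

By the first statement and (7), $\epsilon\in J_1+J_2$. Hence $\epsilon=\epsilon^2\in(J_1+J_2)^2\subset J_1$. Thus ${}^\delta x_{\mathbf{12}}(1)\in K^*$. By $\Gamma$-invariance, $x_{\mathbf{12}}(1)\in K^*$, so $J_1=\mathcal R$.

### Step 5. The ideal $J_2$ is $\mathcal R$

Write the conjugate in the second statement as $\sigma x$, with $x\in M_0$. Then $x$ normalizes $K_U^*$.

Let $\Sigma$ be the permutation matrix of $k\mapsto\bar k$, and let $B_0$ be $\Sigma$ times the matrix of $\upsilon(\epsilon)$. We can choose a lift of $x$ whose matrix $A$ is such that $B=\Sigma A$ is conjugate to $B_0$ in $\mathrm{GL}_I(\mathcal R)$.

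Let $k\in I$ and $i\in I'$ have the same sign. The element $x_{ik}(q(1))$ lies in $K^*$ by Step 4. It also lies in $M_U$, since it equals $[x_{ij}(1),{}^qx_{jk}(1)]$ for $j\in I\setminus\{k\}$. So its conjugate by $x^{-1}$ lies in $K^*$. By (5) and (6),
$$q(1)A_{kl}\in J_2\qquad\text{whenever $k,l$ have opposite signs.}$$

Pass to the ring $\bar{\mathcal R}=\mathcal R/\big(J_2+(1-q(1))\mathcal R\big)$. Over this ring, $B$ exchanges the positive and negative halves of the column module $\bar{\mathcal R}^I$. If $v=v^++v^-$ is fixed by $B$, then $v=(1+B)v^+$. Since $B_0$ is conjugate to $B$, every vector fixed by $B_0$ lies in the image of $1+B_0$.

On the coordinates $\mathbf1,\bar{\mathbf1}$ we have
$$B_0=\begin{pmatrix}\epsilon&1+\epsilon\\1+\epsilon&\epsilon\end{pmatrix},\qquad1+B_0=(1+\epsilon)\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
The vector $(\epsilon,0)^{\mathsf T}$ is fixed by $B_0$. Hence $\epsilon\in(1+\epsilon)\bar{\mathcal R}$, which forces $\epsilon=0$ in $\bar{\mathcal R}$.

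Since $q(1)\epsilon=\epsilon$, we conclude that $\epsilon\in J_2$. As in Step 4, $\Gamma$-invariance gives $J_2=\mathcal R$.

### Conclusion

Steps 4 and 5 give $M_0\le K^*$. So $K^*=M$, and $K=G$. This proves the first assertion of Theorem A.

For the second, let $A$ be finitely presented. The permutational wreath product $A\wr_SF$ is finitely presented: add to $A*F$ the relations that $A$ commutes with $F_*$ and with ${}^pA$. It is FIG by Lemma 1. Hence $G\times(A\wr_SF)$ is finitely presented and FIG, and it contains $A$. Its index 2 subgroup $H\times(A\wr_SF)$ maps onto $H$, so it is not IG. ∎

## 6. Proof of Theorem B

The notation in this section is independent of §§3–5.

Let $A=\mathrm{PGL}_2(\overline{\mathbb F}_3)=\mathrm{PSL}_2(\overline{\mathbb F}_3)$. Let $T$ be its diagonal torus, and let $w$ be an involution normalizing and inverting $T$. Let $\mathfrak G$ be the first Grigorchuk group. It is infinite, finitely generated, periodic and amenable [Gr], and it is FIG [KLS, Corollary 2.7].

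Enumerate $\mathfrak G=\{x_1,x_2,\dots\}$. Define $f:\mathfrak G\to T$ by letting $f(x_n)$ be a generator of $T(\mathbb F_{3^{n!}})$. The values of $f$ on any infinite set generate $T$. Regard $w$ as a constant function, and let $M=\bigoplus_{x\in\mathfrak G}A_x$, where each $A_x$ is a copy of $A$. Inside the unrestricted wreath product $A^{\mathfrak G}\rtimes\mathfrak G$, put
$$H=\langle M,f,\mathfrak G\rangle,\qquad G=\langle H,w\rangle .$$
The element $w$ normalizes $H$. Every element of $H$ has almost all its coordinates in $T$, so $[G:H]=2$.

The group $M$ is locally finite. The normal closure of $f$ in $G/M$ is abelian, and the corresponding quotient is a quotient of $\mathfrak G\times\mathbb Z/2$. So $G$ is amenable and $G/M$ is FIG.

**The group $H$ is not IG.** It acts transitively on the functions $\mathfrak G\to\mathbb P^1(\overline{\mathbb F}_3)$ that equal $\infty$ almost everywhere. Let $h\in H$. Its image in $\mathfrak G$ has only finite cycles on $\mathfrak G$.

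On almost all cycles, the coordinates of $h$ lie in $T$, and the constant function $\infty$ is fixed. On each remaining cycle, the product of the coordinates around the cycle fixes a point of $\mathbb P^1(\overline{\mathbb F}_3)$. This point determines a fixed function on the cycle. Thus $h$ has a fixed point.

**The group $G$ is FIG.** Take lifts of a finite invariable generating set of $G/M$, together with an element of order 3 in one $A_x$. Let $K$ contain a conjugate of each. Then $KM=G$. So $K$ permutes the factors transitively, and each $K_x=K\cap A_x$ contains an element of order 3.

Let $g$ range over $f$, $w$ and a finite symmetric generating set of $\mathfrak G$. Choose $m_g\in M$ with $m_gg\in K$. Delete the finitely many points in the supports of the $m_g$ from the Cayley graph of $\mathfrak G$. An infinite component remains.

On this component, all the $K_x$ are the same subgroup $B\le A$. This subgroup is normalized by $w$ and by infinitely many of the elements $f(x_n)$. Hence it is normalized by $T\langle w\rangle$.

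Let $q=3^{n!}$ be large. Then $B_q=B\cap\mathrm{PGL}_2(q)$ contains an element of order 3 and is normalized by $D_q=T(\mathbb F_q)\langle w\rangle$. The dihedral group $D_q$ has order $2(q-1)$, which is prime to 3. It is maximal in $\mathrm{PGL}_2(q)$, by Dickson's classification [D].

Thus $B_qD_q=\mathrm{PGL}_2(q)$. So $B_q$ is normal in $\mathrm{PGL}_2(q)$ and contains $\mathrm{PSL}_2(q)$. It follows that $B=A$. Hence $M\le K$ and $K=G$. ∎

## 7. Proof of Theorem C

We use a diagonal product, in the spirit of B. H. Neumann's construction of two-generator groups.

For $n\ge1$, choose a prime $p>3^n$ and put $m=(2n+1)!$. Let $\alpha(x)=2x$ and $\beta(x)=3x+1$ on $\mathbb F_p$. On $\Omega_n=\mathbb F_p^{\mathbb Z/2m}$, define three permutations:

* $a_n$ applies $\alpha$ in coordinate $0$;
* $b_n$ applies $\beta$ in coordinate $m$;
* $t_n$ shifts the coordinates cyclically.

They generate a subgroup $G_n\le\mathrm{AGL}_1(p)\wr\mathbb Z/2m$. Since $[\alpha,\beta]$ is a nontrivial translation, $G_n$ is transitive on $\Omega_n$.

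We claim that every word of length at most $n$ in these generators has a fixed point. Write the word as $ct_n^k$, with $c$ in the base group and $|k|\le n$. The nontrivial coordinates of $c$ are powers of $\alpha$ in the arc $[-n,n]$ and powers of $\beta$ in the disjoint arc $[m-n,m+n]$.

If $k=0$, each coordinate map has a fixed point. If $k\ne0$, then $k$ divides $2m$, so each cycle of $t_n^k$ goes once around the circle. From a suitable starting point, the product along the cycle is $\alpha^i\beta^j$, with $|i|+|j|\le n$. Either $i=j=0$, or its multiplier $2^i3^j$ differs from $1$ modulo $p$. In both cases it has a fixed point. This proves the claim.

Let $G\le\prod_nG_n$ be generated by $(a_n)$, $(b_n)$ and $(t_n)$. It is residually finite and solvable of derived length at most 3, hence IG. Given a finite subset of $G$, each of its elements has a fixed point in the transitive $G$-set $\Omega_n$ once $n$ is large. So $G$ is not FIG. In particular it is not metabelian, so its derived length is exactly 3. ∎
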